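# Tight Key Rate for Continuous-Variable Quantum Key Distribution with a Nonlinear Transmitter Subject to Memory and Leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact worst-case Devetak–Winter rate of Gaussian-modulated CV-QKD for transmitters with nonlinearity, memory and leakage, given two figures of merit. For the parameters of a 25 km silicon photonic link, a −30 dB image sideband lowers the asymptotic rate from 3.8 to about 3.3 Mbit/s. Modulating both sidebands is predicted to give 7.2 Mbit/s.

## Introduction

Continuous-variable quantum key distribution (CV-QKD) runs on the modulators and receivers of coherent communication, which makes it well suited to photonic integration. Fatkhiev et al. [1] recently operated a monolithic dual-polarisation silicon transceiver with probabilistically shaped (PS) 64-QAM. They reported a secret key rate (SKR) of 1.9 Mbit/s over 25 km, using the bound of [2]. Newer analyses treat large constellations through multimode covariance matrices [3] and give composable security against coherent attacks [4,5].

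However, these analyses start from a specified, memoryless source. An integrated transmitter sends a pulse-shaped, up-converted waveform through nonlinear modulators. Each symbol therefore marks its neighbours, the image sideband and other unused modes.

Leakage has been studied for specified linear side modes [6–8] and avoided by baseband modulation [9]. Modulator distortion has been modelled as noise [10], and general frameworks now address correlated sources [11,12]. The closest work is that of Pereira and Pirandola [7]. They reduced a Trojan-horse attack to a source emitting $|u\alpha\rangle|v\alpha^*\rangle$ and evaluated it for a thermal channel acting on the signal mode alone. To our knowledge, no tight rate is known for joint attacks on this source, or for a nonlinear transmitter with memory.

In this paper, we prove that two numbers $(u,v)$ bound the information leaked by any such transmitter, and that the linear source above is the worst case. The optimal attack feeds the image sideband back into the signal. Its cost scales with the image amplitude, whereas merely storing the image has a cost set by its power. We also show that filling the image band with data removes this attack for an unknown linear imbalance, and we extend the bound to distorted PS-QAM. The work is theoretical and the rates are asymptotic.

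## Photonic Front-End

A frame consists of $n$ complex symbols $\alpha_1,\dots,\alpha_n$, covering both polarisations. Let $\sigma$ collect the transmitter's other random variables, and let $p(\alpha,\sigma)$ be the joint distribution. The unit vector $\psi(\alpha,\sigma)$ describes everything that is emitted, in any number of modes. We regard $\Phi=\sqrt p\,\psi$ as a joint state of Alice's register $A$ and the emitted system.

For families indexed by the symbol position, write $\langle x|y\rangle_{\rm av}=\frac1n\sum_j\langle x_j|y_j\rangle$. The mean symbol energy is $N=\|\alpha\Phi\|_{\rm av}^2$.

Call two vectors $(f,g)$ *balanced* if

$$\langle\Phi|Tf\rangle=\langle g|T\Phi\rangle\tag{1}$$

for every bounded operator $T$ on the emitted system. Examples are $(\alpha_j^*\Phi,\alpha_j\Phi)$, and $(W\Phi,W^\dagger\Phi)$ for any bounded $W$ on $A$. Real linear combinations of balanced pairs are balanced.

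**Definition.** The transmitter has *figures* $(u,v)$ if there are balanced pairs $(f_j,g_j)$, with $f_j=\xi_j-\alpha_j^*\Phi/N$, such that

$$\langle\alpha^*\Phi|\xi\rangle_{\rm av}=\langle\alpha\Phi|g\rangle_{\rm av}=0,\qquad\|\xi\|_{\rm av}\le u,\qquad\|g\|_{\rm av}\le v.$$

For continuous modulation, the figures are slopes of the emitted state, that is, averages of its quantum geometric tensor [13].

**Proposition 1.** Let $p>0$ be continuously differentiable and $\psi$ locally Lipschitz in $\alpha$. Let $X_j$ be a constant-coefficient combination of the derivatives $\partial/\partial\alpha_l$ and $\partial/\partial\alpha_l^*$ with $X_j\alpha_j=1$, and let $\bar X_j$ be its conjugate. With $\Pi=1-|\psi\rangle\langle\psi|$, the following are figures whenever they are finite:

$$u^2=\frac1n\sum_j\mathbb E\big[\|\Pi X_j\psi\|^2+|X_j\ln p|^2\big]-\frac1N,\qquad v^2=\frac1n\sum_j\mathbb E\|\Pi\bar X_j\psi\|^2 .$$

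*Proof.* Since $\|\psi\|=1$,

$$X_j\langle\psi|T\psi\rangle=\langle\Pi\bar X_j\psi|T\psi\rangle+\langle\psi|T\,\Pi X_j\psi\rangle .$$

The integral of $X_j(p\langle\psi|T\psi\rangle)$ vanishes. This is (1) for

$$f_j=\sqrt p\,[\Pi X_j\psi+(X_j\ln p)\psi],\qquad g_j=-\sqrt p\,\Pi\bar X_j\psi .$$

Moreover, $\langle\alpha_j\Phi|g_j\rangle=0$ and $\langle\alpha_j^*\Phi|f_j\rangle=\mathbb E[\alpha_jX_j\ln p]=-1$. Hence $\|\xi\|^2_{\rm av}=\|f\|^2_{\rm av}-1/N$. ∎

For a multimode coherent state with field $\phi(\alpha,\sigma)$, we have $\|\Pi X\psi\|=\|X\phi\|$. Take independent circular Gaussian symbols, independent $\sigma$, and $X_j=\partial/\partial\alpha_j$. Then

$$u^2=\frac1n\sum_j\mathbb E\Big\|\frac{\partial\phi}{\partial\alpha_j}\Big\|^2,\qquad v^2=\frac1n\sum_j\mathbb E\Big\|\frac{\partial\phi}{\partial\alpha_j^*}\Big\|^2.\tag{2}$$

An ideal transmitter has $(u,v)=(1,0)$. No memory length enters (2).

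For example, let the drive $I+iQ$ be a sum of orthonormal pulses carrying the symbols, plus pilots. Let the IQ modulator emit $F_I(I)+iF_Q(Q)$, where complex transfer curves allow for chirp and voltage-dependent loss. Then

$$u^2=\tfrac14\langle|F_I'+F_Q'|^2\rangle,\qquad v^2=\tfrac14\langle|F_I'-F_Q'|^2\rangle,$$

averaged over the data and, with the pulse intensity as weight, over time. For a linear modulator, $v^2/u^2$ is the image-to-signal ratio.

A different $X_j$ is better when the image band also carries independent Gaussian symbols. The field is then $\phi=\alpha+M\alpha^*$, where the imbalance matrix $M$ is unknown and $\|M\|\le\kappa$. Choose $X_j=\partial/\partial\alpha_j-\sum_lM_{lj}^*\,\partial/\partial\alpha_l^*$. With $e_j$ the $j$th unit vector and $M^*$ the entrywise conjugate,

$$\bar X_j\phi=0,\qquad X_j\phi=(1-MM^*)e_j,\qquad\mathbb E|X_j\ln p|^2=(1+\|Me_j\|^2)/N .$$

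Double-sideband operation therefore has the figures

$$u^2=(1+\kappa^2)^2+\kappa^2/N,\qquad v=0.\tag{3}$$

A hard quantiser is not Lipschitz, but randomised rounding, as in [14], is covered for an idealised unbounded code range. Measure a drive sample $w$ in converter steps, and round it to the integer $\ell$ with probability proportional to $e^{-(\ell-w)^2/8}$. Suppose the analogue chain adds independent Gaussian noise of variance 4. The total error $e$, included in $\sigma$, has density

$$\frac{e^{-e^2/16}}{\sqrt{16\pi}}\,\frac{\Theta_2(w+e/2)}{\Theta_4(w)},\qquad\Theta_a(w)=\sum_{\ell\in\mathbb Z}e^{-2\pi^2a\ell^2}\cos2\pi\ell w .$$

Its logarithmic derivative in $w$ is below $10^{-16}$, so the extra term in $|X_j\ln p|^2$ is negligible.

Finite constellations need no smoothness. Take operators $W_j$ on $A$ with $\gamma=\frac1n\sum_j\langle[W_j,\alpha_j]\rangle\neq0$. Form balanced pairs from $(W_j-\mu\alpha_j^*)/\gamma$, choosing $\mu$ so that $\langle\alpha\Phi|g\rangle_{\rm av}=0$. Then $\langle\alpha^*\Phi|f\rangle_{\rm av}=-1$. Thus $|\gamma|u$ is the distance of $W\Phi$ from the span of $\alpha^*\Phi$, and $|\gamma|v$ is the distance of $W^\dagger\Phi$ from the span of $\alpha\Phi$.

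**Proposition 2.** Let $\Phi_0$ be the ideal single-symbol source of a finite constellation, and let $(W\Phi_0,W^\dagger\Phi_0)$ give figures $(u_0,v_0)$. Let the symbols be independent, and let the emitted coherent field differ from the ideal one by an arbitrary function $\delta$ of the whole frame. Put

$$\varepsilon=\frac1n\sum_j\mathbb E\|\delta-\mathbb E_j\delta\|^2,\qquad L=\max\{\|W\|+\|\alpha\|/N,\ 2\|[W,\alpha]\|\},$$

where $\mathbb E_j$ averages over symbol $j$ and $L$ uses operator norms. If $L\sqrt\varepsilon<1$, the transmitter has the figures

$$u=\frac{u_0+L\sqrt\varepsilon}{1-L\sqrt\varepsilon},\qquad v=\frac{v_0+L\sqrt\varepsilon}{1-L\sqrt\varepsilon}.$$

*Proof.* Fix $j$, and displace away $\mathbb E_j\delta$ and the ideal field of the other symbols. This operation commutes with every operator on register $j$. Coherent states at distance $d$ differ by at most $d$ in norm once their phases are aligned. The alignment is a diagonal unitary on $A$, and we conjugate $W$ by it to define $W_j$.

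The aligned states lie within root-mean-square distance $\sqrt\varepsilon$ of $\Phi_0$ tensored with a fixed state. Hence $|\gamma-1|\le L\sqrt\varepsilon$, and the two distances above are at most $u_0+L\sqrt\varepsilon$ and $v_0+L\sqrt\varepsilon$. ∎

## System Implementation

Eve applies an arbitrary isometry to the entire emitted frame. She delivers $n$ modes $b_j$ to Bob and keeps the rest, $E$. Frames are independent and attacked identically, but $n$ is unrestricted.

Bob's heterodyne receiver has trusted efficiency $\eta$ and electronic noise $v_{\rm el}$. After rescaling, his outcome $Y_j$ is an ideal heterodyne outcome plus independent circular Gaussian noise of variance $\nu=(1+v_{\rm el})/\eta-1>0$.

Only two statistics are estimated, the gain $t$ and the excess photon number $\bar n$:

$$t=\frac1{nN}\sum_j\mathbb E[\alpha_j^*Y_j],\qquad1+\nu+\bar n=\frac1n\sum_j\mathbb E|Y_j-t\alpha_j|^2 .$$

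A phase rotation makes $t\ge0$. Bob's mean output power is $V=1+\nu+\bar n+t^2N$. Reconciliation is reverse, with efficiency $\beta$, and information is measured in nats.

## Security Analysis

For $0<k<1$ and real $z$, define

$$D=\frac{k(1-k)}N+u^2k+v^2(1-k),\qquad J_k(z)=\frac{\bar n+k-(tk-z)^2/D}{k(1-k)},$$

$$\chi(z)=\int_0^1\ln\frac{V}{1/J_k(z)+k+\nu}\,dk.\tag{4}$$

Let $\chi_{\max}$ be the maximum of $\chi(z)$ subject to

$$|z|\le v\sqrt{\bar n},\qquad|t-z|\le u\sqrt{1+\bar n}.\tag{5}$$

**Theorem.**

(a) For every transmitter with figures $(u,v)$ and every attack, the Holevo information obeys $\chi(Y_1\dots Y_n:E)\le n\chi_{\max}$.

(b) For Gaussian symbols and the source $|u\alpha\rangle|v\alpha^*\rangle$, every $z$ satisfying (5) is realised by an attack with Holevo information exactly $\chi(z)$ per symbol. Given $\alpha$, Bob receives the same state as from a thermal-loss channel.

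The Devetak–Winter bound [15] gives the rate $\beta I(\alpha:Y)/n-\chi(Y:E)/n$ per symbol. For independent Gaussian symbols, linear estimation of $\alpha_j$ from $Y_j$ gives $I(\alpha:Y)\ge n\ln[V/(1+\nu+\bar n)]$, with equality in case (b). The exact worst case of this rate over all transmitters with figures $(u,v)$ is therefore

$$K=\beta\ln\frac V{1+\nu+\bar n}-\chi_{\max}.\tag{6}$$

The proof follows Stam's heat-flow method [16] and its quantum versions [17,18]. We apply it separately to each of the elementary Fisher metrics of [19], using a variational form related to [20]. One unobserved correlation is bounded by the Cauchy–Schwarz inequality and then maximised over, as in [2,3].

**Lemma.** Let $\Psi$ be a pure state of $ABE$, where $B$ is one mode of finite energy and $Y$ is Bob's outcome. For each $k$, let $(f,g)$ satisfy (1) with $\Psi$ in place of $\Phi$, for all bounded $T$ on $BE$. If $J_k>0$ is measurable and

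$$J_k\ge\frac{\|b^\dagger\Psi-f\|^2}{1-k}+\frac{\|b\Psi-g\|^2}{k},$$

then

$$\chi(Y:E)\le\int_0^1\ln\frac{\mathbb E|Y|^2}{1/J_k+k+\nu}\,dk .$$

*Proof.* First compress $E$ to a finite dimension and depolarise it slightly. Assigning the environment of this channel to $A$ preserves the hypotheses. Since $\chi$ is lower semicontinuous, it suffices to treat this case.

Let $Y_s$ be the heterodyne outcome with added noise of variance $s\ge\nu$. Let $\omega_s(y)$ be its operator-valued density on $E$, with eigenvalues $\lambda_i(y)$. Writing $\partial=\partial/\partial y$, we have the heat equation $d\omega_s/ds=\partial\bar\partial\omega_s$.

Depolarisation ensures $\|\ln\omega_s(y)\|=O(1+|y|^2)$, locally uniformly in $s$. Also, $\omega_s$ is a Gaussian convolution with finite second moment. We may therefore differentiate $-\int\operatorname{tr}\omega_s\ln\omega_s$ and integrate by parts. In the eigenbasis of $\omega_s(y)$,

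$$\frac{d}{ds}h(Y_s|E)=\int\sum_{i,l}|(\partial\omega_s)_{li}|^2\,\frac{\ln\lambda_i-\ln\lambda_l}{\lambda_i-\lambda_l}\,d^2y=\int_0^1\mathcal F_k(s)\,dk,$$

where

$$\mathcal F_k(s)=\int\sum_{i,l}\frac{|(\partial\omega_s)_{li}|^2}{(1-k)\lambda_i+k\lambda_l}\,d^2y .$$

Adjoin two vacuum modes $d_1,d_2$ to $\Psi$, and represent the outcome by the normal operator $Y_s=b+\sqrt s\,d_1+\sqrt{1+s}\,d_2^\dagger$. Let $T(y)$ be smooth and compactly supported, with values in the operators on $E$, and put $T=T(Y_s)$. Since $\langle\partial T\rangle=-\int\operatorname{tr}(T\,\partial\omega_s)$, the Cauchy–Schwarz inequality and its equality case give

$$\mathcal F_k(s)=\sup_T\frac{|\langle\partial T\rangle|^2}{(1-k)\|T^\dagger\Psi\|^2+k\|T\Psi\|^2}.\tag{7}$$

For real weights with $x_0+x_1+x_2=1$, set $G=x_0b^\dagger+x_1d_1^\dagger/\sqrt s-x_2d_2/\sqrt{1+s}$. Then $[Y_s,G]=1$ and $[Y_s^\dagger,G]=0$, so $\partial T=[T,G]$. Subtracting $x_0$ times (1) yields $\langle\partial T\rangle=\langle\Psi|Tf'\rangle-\langle g'|T\Psi\rangle$, with

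$$f'=x_0(b^\dagger\Psi-f)+\frac{x_1d_1^\dagger\Psi}{\sqrt s},\qquad g'=x_0(b\Psi-g)-\frac{x_2d_2^\dagger\Psi}{\sqrt{1+s}} .$$

The two terms of each vector are orthogonal. By (7),

$$\mathcal F_k(s)\le\frac{\|f'\|^2}{1-k}+\frac{\|g'\|^2}{k}\le x_0^2J_k+\frac{x_1^2}{s(1-k)}+\frac{x_2^2}{(1+s)k}.$$

Minimising over the weights gives $\mathcal F_k(s)\le1/(1/J_k+k+s)$.

Now integrate from $s=\nu$ to $s=S$. Since $h(Y_S|E)\ge h(Y_S|E,Y_0)=\ln\pi eS$,

$$h(Y|E)\ge\int_0^1\ln\frac{\pi eS\,(1/J_k+k+\nu)}{1/J_k+k+S}\,dk .$$

Let $S\to\infty$ by monotone convergence, and use $h(Y)\le\ln(\pi e\,\mathbb E|Y|^2)$. ∎

*Proof of (a).* Eve's isometry maps $\Phi$ to $\Psi$ and carries balanced pairs to balanced pairs, for which we keep the same names. Put $c_j=b_j-t\alpha_j$. The definitions of $t$ and $\bar n$ give

$$\|c\Psi\|_{\rm av}^2=\bar n,\qquad\|c^\dagger\Psi\|_{\rm av}^2=1+\bar n,\qquad\langle\alpha\Psi|c\Psi\rangle_{\rm av}=\langle\alpha^*\Psi|c^\dagger\Psi\rangle_{\rm av}=0 .$$

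Apply (1) to photon-number truncations of $b_j$ and remove the truncation. This gives $\langle b_j^\dagger\Psi|f_j\rangle=\langle g_j|b_j\Psi\rangle$. Defining $z=-\operatorname{Re}\langle g|c\Psi\rangle_{\rm av}$, we obtain $\operatorname{Re}\langle c^\dagger\Psi|\xi\rangle_{\rm av}=t-z$. The Cauchy–Schwarz inequality then gives (5).

By the chain rule and data processing,

$$\chi(Y_1\dots Y_n:E)\le\sum_j\chi(Y_j:EB_{\ne j}).$$

For real $\lambda$, apply the Lemma to term $j$ with the pair

$$\lambda(f_j,g_j)+(t+k\lambda/N)(\alpha_j^*\Psi,\alpha_j\Psi).$$

The two vectors appearing in the Lemma become

$$c_j^\dagger\Psi-\lambda\xi_j+\frac{\lambda(1-k)}N\alpha_j^*\Psi,\qquad c_j\Psi-\lambda g_j-\frac{\lambda k}N\alpha_j\Psi .$$

Their mean squared norms are at most

$$1+\bar n-2\lambda(t-z)+\lambda^2\Big[u^2+\frac{(1-k)^2}N\Big],\qquad\bar n+2\lambda z+\lambda^2\Big[v^2+\frac{k^2}N\Big].$$

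The average over $j$ of the weighted sum in the Lemma is thus at most

$$\frac{\bar n+k-2\lambda(tk-z)+\lambda^2D}{k(1-k)},$$

which equals $J_k(z)$ at $\lambda=(tk-z)/D$. Both $\ln x$ and $-\ln(1/x+k+\nu)$ are increasing and concave in $x$. Jensen's inequality therefore bounds the average over $j$ by $\chi(z)$. ∎

*Proof of (b).* Let $a_1,a_2$ be the signal and image modes, and let $a_3,a_4$ be vacuum modes. Put $r_1=(t-z)/u$ and $r_2=z/v$, reading $0/0$ as zero. By (5), we may define $r_3=\sqrt{1+\bar n-r_1^2}$ and $r_4=\sqrt{\bar n-r_2^2}$. Using two beam splitters and a two-mode squeezer, Eve delivers

$$b=r_1a_1+r_3a_3+r_2a_2^\dagger+r_4a_4^\dagger.\tag{8}$$

Given $\alpha$, this mode is thermal with mean $t\alpha$ and $\bar n$ added photons.

Her circuit maps $(a_1,a_3,a_2^\dagger,a_4^\dagger)$ to $(b,e_1,e_2^\dagger,e_3^\dagger)$ by a real matrix $\Lambda$. It satisfies $\Lambda Z\Lambda^{\mathsf T}=Z$, where $Z=\operatorname{diag}(1,1,-1,-1)$. For such a vector of operators $o$, define

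$$(\Gamma_k)_{il}=(1-k)\langle o_io_l^\dagger\rangle+k\langle o_l^\dagger o_i\rangle .$$

The entropy of a Gaussian state with $\langle o_io_l\rangle=0$ is $\int_0^1\ln\det(e\Gamma_k)\,dk$. This holds for independent thermal modes by direct integration, and in general by Williamson diagonalisation, which preserves the determinant.

Conditioning on $Y$ replaces Eve's block $\Gamma_k^E$ by $\Gamma_k^E-yy^\dagger/V$, where $y$ holds her correlations with $b$. Since $V=(\Gamma_k)_{bb}+k+\nu$, the Schur complement formula gives

$$\chi(Y:E)=\int_0^1\ln\frac V{1/(\Gamma_k^{-1})_{bb}+k+\nu}\,dk .$$

At the input, $\Gamma_k^{\rm in}=\operatorname{diag}(1-k,1-k,k,k)+Nxx^{\mathsf T}$ with $x=(u,0,v,0)^{\mathsf T}$. The first column of $\Lambda^{-1}$ is $(r_1,r_3,-r_2,-r_4)^{\mathsf T}$. The Sherman–Morrison formula then gives

$$(\Gamma_k^{-1})_{bb}=\frac{1+\bar n}{1-k}+\frac{\bar n}k-\frac{\big(\frac{t-z}{1-k}-\frac zk\big)^2}{\frac1N+\frac{u^2}{1-k}+\frac{v^2}k}=J_k(z).\qquad∎$$

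## Results

The bound can be evaluated in closed form, up to a small explicit remainder. Suppose that $u\ge v$, $u>0$, $\bar n>0$, and that $z_0=v\sqrt{\bar n}<t$ satisfies (5). Define $m=1+N(u^2-v^2)$ and

$$q_1=m-\bar n-t^2N,\qquad q_0=Nv^2+\bar nm+2Ntv\sqrt{\bar n},$$

$$q_1'=\frac{m-Nv^2+q_0+\nu q_1}V,\qquad q_0'=\frac{Nv^2+\nu q_0}V .$$

Expanding (4) gives $1/J_k(z_0)=(1-k)D/R$, where $NR=q_0+q_1k-k^2$. The integrand becomes $\ln[(q_0+q_1k-k^2)/(q_0'+q_1'k-k^2)]$. Consequently,

$$\chi(z_0)=H(x_+-1)+H(x_-)-H(x_+'-1)-H(x_-'),\tag{9}$$

where $H(x)=(x+1)\ln(x+1)-x\ln x$, $x_\pm=\frac12\big(\sqrt{q_1^2+4q_0}\pm q_1\big)$, and $x'_\pm$ is defined likewise.

For $k\ge z_0/t$, the choice $z=z_0$ maximises the integrand. For smaller $k$, changing $z$ can lower $1/J_k$ at most to $k(1-k)/(\bar n+k)$. That is a decrease of

$$\frac{(1-k)(z_0-tk)^2}{R(\bar n+k)},$$

and on this range $R\ge v^2+\bar n(u^2-v^2)$. Using $\ln(1+x)\le x$ and integrating gives

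$$0\le\chi_{\max}-\chi(z_0)\le\frac{v^3\sqrt{\bar n}}{3t\nu\,[v^2+\bar n(u^2-v^2)]}.\tag{10}$$

The point $z=0$ describes an entangling cloner on the signal with the image merely stored, the type of attack evaluated in [7]. It depends on $v$ only through $v^2$, while $q_0$ contains a term linear in $v$. By (b), no test on Bob's mode can distinguish the two attacks.

We now take the parameters of [1]: $V_A=5.3$, $\eta=0.7$, $v_{\rm el}=0.34$ and $\beta=0.96$. These give $N=2.65$ and $\nu=0.914$. We assume 0.2 dB/km over 25.2 km, so $t^2=0.313$. We read the reported excess noise of 0.005 shot-noise units as a per-quadrature variance at the detector, and round $0.005/\eta$ up to $\bar n=0.0072$. The overheads of [1] leave $2\times250\times0.25\times0.5=62.5$ Msymbol/s per sideband, which we use as a conversion factor.

Since [1] gives no image ratio $\kappa^2$, Table 1 covers a range. Single-sideband operation uses $(u,v)=(1,\kappa)$. Double-sideband operation uses (3), adds the crosstalk $t^2N\kappa^2$ to $\bar n$, and assumes that both bands have the same loss and noise.

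**Table 1.** Asymptotic SKR in Mbit/s for Gaussian symbols, evaluated by hand from (4), (6), (9) and (10). Ranges show the remainder (10).

| Image ratio $\kappa^2$ | One sideband, image only stored | One sideband, worst case | Both sidebands, guaranteed |
|---|---|---|---|
| none | 3.81 | 3.81 | 7.63 |
| −40 dB | 3.81 | 3.66 | 7.58 |
| −30 dB | 3.78 | 3.33–3.35 | 7.16 |
| −20 dB | 3.54 | 2.26–2.55 | 3.33 |

As a check, the single-sideband worst case at −30 dB has $(q_1,q_0)=(2.8107,\,0.036867)$ and $(q_1',q_0')=(2.27239,\,0.013214)$. This gives $\chi(z_0)=0.30736$ and a remainder below $0.00022$. The first term of (6) is $0.34453$.

At −30 dB, storing the image costs less than 1% of the key, whereas attack (8) costs about 12%. By (a), the worst-case column also holds for every nonlinear transmitter with memory that has the same figures.

With both sidebands modulated, the rate at −30 dB is 1.88 times that of a perfect single-sideband Gaussian transmitter, which shaped QAM approaches from below in [2]. The extra key comes from the extra bandwidth. Equation (3) shows that it remains secure without knowledge of $M$ beyond its norm. The 1.9 Mbit/s of [1] includes finite-size corrections, so 3.81 Mbit/s is the appropriate reference for these entries.

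## Conclusions

We obtained the exact worst-case Devetak–Winter rate for Gaussian-modulated CV-QKD when the transmitter is known only through two figures of merit. Nonlinearity, memory of any length and out-of-band leakage are covered, and an explicit attack attains the bound. For a link with the parameters of [1] and a −30 dB imbalance, double-sideband modulation is predicted to give about 7.2 Mbit/s.

Three limitations remain. The result is asymptotic and does not provide the composable finite-size security that [4,5] establish for specified sources. For PS-64-QAM, Proposition 2 gives a valid bound whose constants we have not evaluated and which need not be tight. Finally, the receiver is trusted, and $(u,v)$ and the image-band noise have yet to be measured on a transceiver.
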